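# A short proof of the structure theorem for non-commutative correlation sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shalom proved that the 2-fold correlation sequences of two not necessarily commuting actions of a countable abelian group are exactly the sequences given by two spectral measures and a bounded operator. His construction of the actions uses a unitary dilation, the Gaussian functor and a complexification. We give a proof that uses none of these. We read the spectral data as the covariance of one Gaussian measure on $\mathbb C^\Gamma\times\mathbb C^\Gamma$, and obtain each action by conjugating a shift by a shear. The same construction shows that bounded functions suffice in the theorem.

## 1. Introduction

### The theorem

Let $\Gamma$ be a countable abelian group with dual $\Sigma$, and write $\xi_\gamma(\chi)=\chi(\gamma)$. By Stone–Weierstrass, the $\xi_\gamma$ span a dense subspace of $L^2(\sigma)$ for every finite Borel measure $\sigma$ on $\Sigma$. Inner products are linear in the first variable.

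For a measure-preserving $\Gamma$-action $T$ on a probability space $(X,\mu)$, write $T_\gamma u=u\circ T_\gamma$. The *spectral measure* of $u\in L^2(\mu)$ is the finite measure $\sigma$ on $\Sigma$, given by Bochner's theorem, with $\langle T_\gamma u,u\rangle=\int\xi_\gamma\,d\sigma$.

A probability space with measure-preserving actions is a *Gaussian system* if its $\sigma$-algebra is generated by a closed real subspace of $L^2$ that consists of centred Gaussian variables and is invariant under the actions. Remark 3 matches this with the coordinate model used in [S].

**Theorem 1** (Shalom [S, Theorem 1.7]). *For $b:\Gamma\times\Gamma\to\mathbb C$ the following are equivalent.*

**(i)** *There are a probability space $(X,\mu)$, two not necessarily commuting measure-preserving $\Gamma$-actions $T,S$ on it, and functions $f,h\in L^2(\mu)$, $g\in L^\infty(\mu)$ with*
$$b(\gamma,\gamma')=\int_X T_\gamma S_{\gamma'}f\cdot T_\gamma g\cdot h\,d\mu .$$

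**(ii)** *There are finite Borel measures $\sigma_1,\sigma_2$ on $\Sigma$ and a bounded operator $G:L^2(\sigma_1)\to L^2(\sigma_2)$ with*
$$b(\gamma,\gamma')=\int_\Sigma G(\xi_\gamma)\cdot\xi_{\gamma'}\,d\sigma_2 .$$

*In (i)⇒(ii) one may take $\sigma_1$ to be the spectral measure of $\bar h$ for $T$ and $\sigma_2$ that of $f$ for $S$, and then $\|G\|\le\|g\|_\infty$. In (ii)⇒(i) one may take a Gaussian system on a standard probability space and $g\equiv1$.*

Since $T_\gamma$ preserves $\mu$, the formula in (i) is the same as
$$b(\gamma,\gamma')=\int_X g\cdot T_{-\gamma}h\cdot S_{\gamma'}f\,d\mu. \tag{1}$$
The formula in (ii) is the same as
$$b(\gamma,\gamma')=\langle G\xi_\gamma,\xi_{-\gamma'}\rangle_{\sigma_2}. \tag{2}$$
We use these forms throughout.

### Earlier work

The only earlier proof of Theorem 1 that I know is in [S, §§2–3]. Almost all of its work is in (ii)⇒(i), which has four stages.

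1. Place $G$ in an operator on $L^2(\sigma_1)\oplus L^2(\sigma_2)$ and take its Halmos unitary dilation [H]. This needs two operator square roots and their intertwining relations.
2. Conjugate by the dilation to express $b$ through two unitary representations on one Hilbert space.
3. Apply the Gaussian functor. This means building a Gaussian process indexed by a countable dense rational subspace, invariant under the group generated by all the operators involved.
4. Complexify, and construct an equivariant complex-linear isometry of the Hilbert space into $L^2$ of that process.

The Hilbert space side of the theorem has older roots. Ito and Schreiber [IS] studied the sequences $\langle AU_1^m\xi,U_2^n\eta\rangle$ with $U_1,U_2$ unitary and $A$ bounded. Graham and Schreiber [GS] characterized Fourier transforms of bimeasures by pairs of unitary representations. A proof through such results would still have to turn unitary representations into measure-preserving actions. The Gaussian functor is the usual tool for this. It is also how Austin [A] and Kosloff and Sanadhya [KS] build their non-commuting Gaussian examples.

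### What is new

The contribution is a direct proof of (ii)⇒(i), which replaces all four stages by one short lemma.

When $\|G\|\le 1$, the triple $(G,\sigma_1,\sigma_2)$ already is the covariance of a pair of Gaussian processes $x,y\in\mathbb C^\Gamma$. Each process is stationary. The difficulty is that the pair need not be jointly stationary. We therefore shift $x$ alone, and hold fixed the part of $y$ that is independent of $x$:
$$T_\gamma(x,y)=\bigl(\theta_\gamma x,\ y-L(x)+L(\theta_\gamma x)\bigr).$$
Here $\theta$ is the shift and $L(x)$ is the regression of $y$ on $x$. The action $S$ is defined symmetrically, and $h$ and $\bar f$ are coordinate functions.

The dilation and the Gaussian functor are neither proved nor cited, because the argument has no step that needs them. The only existence theorem used in this direction is that of a Gaussian measure with a given covariance, which [S] also uses.

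The ingredients are classical: positivity of the $2\times2$ block matrix of a contraction [P, Chapter 3], and Gaussian regression [J, Chapter 9]. For (i)⇒(ii) we use the same idea as [S], written as a formula for $G$.

Sections 2 and 3 contain the whole proof. Section 4 is an optional strengthening that is not in [S]: the functions $f$ and $h$ can always be taken bounded.

## 2. Proof of (i)⇒(ii)

Let $\sigma_1,\sigma_2$ be the spectral measures named in the theorem. For $\alpha,\beta\in\Gamma$,
$$\langle T_{-\alpha}h,T_{-\beta}h\rangle=\langle T_{\alpha-\beta}\bar h,\bar h\rangle=\langle\xi_\alpha,\xi_\beta\rangle_{\sigma_1}.$$
So $\xi_\alpha\mapsto T_{-\alpha}h$ extends to a linear isometry $V:L^2(\sigma_1)\to L^2(\mu)$. In the same way, $\xi_\alpha\mapsto S_{-\alpha}\bar f$ extends to a linear isometry $W:L^2(\sigma_2)\to L^2(\mu)$. Put
$$G\phi=W^*(g\cdot V\phi).$$
Then $\|G\|\le\|g\|_\infty$, and by (1),
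$$\langle G\xi_\gamma,\xi_{-\gamma'}\rangle_{\sigma_2}=\langle g\cdot T_{-\gamma}h,\ S_{\gamma'}\bar f\rangle=b(\gamma,\gamma').$$
This is (2). ∎

## 3. Proof of (ii)⇒(i)

### Gaussian measures

We recall the textbook facts that we need, with their proofs (see also [J, Chapter 1]).

Let $K$ be a positive semidefinite Hermitian matrix indexed by a countable set $I$. There is a Borel probability measure $\mu_K$ on $\mathbb C^I$ whose coordinate functions satisfy $\langle z_j,z_k\rangle=K(j,k)$, and such that
$$\int e^{i\operatorname{Re}w}\,d\mu_K=e^{-\|w\|_2^2/4}\qquad(w\in H), \tag{3}$$
where $H\subset L^2(\mu_K)$ is the closed complex span of the coordinates.

Indeed, on a finite subset of $I$ write $K=AA^*$. Take the law of $A\zeta$, where $\zeta$ has independent entries with density $\pi^{-1}e^{-|z|^2}$. This law has covariance $K$. For a linear combination $w$ of its coordinates, $\operatorname{Re}w$ is centred normal with variance $\|w\|_2^2/2$, which is (3). The characteristic function thus depends only on $K$, so these laws are consistent, and Kolmogorov's extension theorem gives $\mu_K$. Both sides of (3) are $L^2$-continuous in $w$, so (3) holds on all of $H$.

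Two consequences follow.

**(a)** The joint law of a countable family in $H$ is determined by its inner products.

**(b)** Two countable families in $H$ that are orthogonal to each other are independent.

To see these, take $w=\sum c_jw_j$ in (3). This expresses the joint characteristic function of any $w_1,\dots,w_n\in H$ through their inner products, which proves (a). For two orthogonal families it factorizes by Pythagoras' theorem, which proves (b).

### Shifting one process at a time

Now let $I$ consist of two copies of $\Gamma$. Then $X=\mathbb C^I=\mathbb C^\Gamma\times\mathbb C^\Gamma$, and we call the coordinate functions $x_\alpha$ and $y_\alpha$.

**Lemma 2.** *Let $\mu=\mu_K$, and suppose that $\langle x_\alpha,x_\beta\rangle$ and $\langle y_\alpha,y_\beta\rangle$ depend only on $\alpha-\beta$. Then there are measure-preserving Borel $\Gamma$-actions $T,S$ on $(X,\mu)$, forming a Gaussian system, such that*
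$$T_\gamma x_\alpha=x_{\alpha-\gamma},\qquad S_\gamma y_\alpha=y_{\alpha-\gamma}.$$

No invariance is assumed of the cross terms $\langle x_\alpha,y_\beta\rangle$.

*Proof.* By (a), the law $\nu$ of $x$ is invariant under the shift $(\theta_\gamma x)_\alpha=x_{\alpha-\gamma}$.

Project $y_\beta$ orthogonally onto the closed span of the $x_\alpha$. The projection is an almost everywhere limit of linear combinations of the $x_\alpha$, so it equals $L_\beta(x)$ for some Borel function $L_\beta:\mathbb C^\Gamma\to\mathbb C$. Put $L=(L_\beta)_{\beta\in\Gamma}$. The shear
$$\Phi(x,y)=(x,\ y-L(x))$$
is a Borel bijection of $X$, with inverse $(x,r)\mapsto(x,r+L(x))$.

The residuals $r_\beta=y_\beta-L_\beta(x)$ lie in $H$ and are orthogonal to every $x_\alpha$. By (b), $\Phi$ carries $\mu$ to a product measure $\nu\times\nu'$. This product is invariant under $\theta_\gamma\times\mathrm{id}$. Hence
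$$T_\gamma=\Phi^{-1}\circ(\theta_\gamma\times\mathrm{id})\circ\Phi$$
is a $\mu$-preserving action, with $T_\gamma x_\alpha=x_{\alpha-\gamma}$ and $T_\gamma r_\beta=r_\beta$. The $x_\alpha$ and $r_\beta$ span a dense subspace of $H$, so $T_\gamma H=H$. Exchanging the roles of $x$ and $y$ gives $S$.

Finally, by (3), the space $\operatorname{Re}H$ consists of centred Gaussian variables, and it is closed because $\|\operatorname{Re}w\|_2^2=\|w\|_2^2/2$. It is invariant under $T$ and $S$. It contains the real and imaginary parts of all coordinates, so it generates the $\sigma$-algebra. Thus the system is Gaussian. ∎

### End of the proof

Assume (ii). We may suppose $\|G\|\le1$, since a constant factor can be absorbed into $f$. Define a Hermitian matrix $K$ by prescribing the inner products
$$\langle x_\alpha,x_\beta\rangle=\langle\xi_\alpha,\xi_\beta\rangle_{\sigma_1},\qquad
\langle y_\alpha,y_\beta\rangle=\langle\xi_\alpha,\xi_\beta\rangle_{\sigma_2},\qquad
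\langle x_\alpha,y_\beta\rangle=\langle G\xi_\alpha,\xi_\beta\rangle_{\sigma_2}. \tag{4}$$
For finitely supported coefficients $(c_\alpha)$ and $(d_\beta)$, put $\phi=\sum c_\alpha\xi_\alpha$ and $\psi=\sum d_\beta\xi_\beta$. The quadratic form of $K$ at these coefficients is
$$\|\phi\|_{\sigma_1}^2+2\operatorname{Re}\langle G\phi,\psi\rangle_{\sigma_2}+\|\psi\|_{\sigma_2}^2\ \ge\ \bigl(\|\phi\|_{\sigma_1}-\|\psi\|_{\sigma_2}\bigr)^2\ \ge\ 0 .$$
So $K$ is positive semidefinite. The first two expressions in (4) depend only on $\alpha-\beta$. Lemma 2 therefore gives a Gaussian system $(X,\mu_K,T,S)$, and the space is standard because $X$ is Polish.

Take $h=x_0$, $f=\overline{y_0}$ and $g\equiv1$. Then
$$\int_X T_{-\gamma}h\cdot S_{\gamma'}f\,d\mu_K=\langle x_\gamma,y_{-\gamma'}\rangle=\langle G\xi_\gamma,\xi_{-\gamma'}\rangle_{\sigma_2}=b(\gamma,\gamma').$$
This is (1), and Theorem 1 is proved. ∎

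**Remark 3** (terminology). In [S], a Gaussian system is presented on $\mathbb R^D$, where $D$ is a countable dense invariant $\mathbb Q$-subspace of a real Hilbert space and the actions permute coordinates. Our system is isomorphic to one of these. Let $D\subset\operatorname{Re}H$ be the smallest $\mathbb Q$-subspace that is invariant under $T,S$ and contains the real and imaginary parts of the coordinates. The map $\omega\mapsto(v(\omega))_{v\in D}$ is injective off a null set. It carries $\mu$ to the centred Gaussian measure with covariance $\langle v,v'\rangle$, and it turns $T$ and $S$ into the corresponding permutations of coordinates.

## 4. A by-product: bounded functions suffice

Multiple correlation sequences are usually defined with bounded functions, as in [S, Definition 1.2]. Theorem 1 allows $f,h\in L^2$, and both its proofs produce Gaussian, hence in general unbounded, functions. Lemma 2 shows that the two classes of sequences coincide.

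We use Krivine's device from his proof of Grothendieck's inequality [K], together with two classical facts.

- *Schur's product theorem:* entrywise products of positive semidefinite matrices are positive semidefinite.
- *Sheppard's formula:* if $U,U'$ are centred, jointly Gaussian real variables with positive variances and correlation $\rho$, then $\mathbb E[\operatorname{sgn}U\operatorname{sgn}U']=\frac2\pi\arcsin\rho$.

**Proposition 4.** *Every $b$ satisfying (ii) has a representation (i) in which $g\equiv1$ and $f,h$ take finitely many values.*

*Proof.* The case $b=0$ is trivial. Otherwise, after multiplying $b$ by a positive constant, we may assume that $\sigma_1,\sigma_2$ are probability measures and $\|G\|\le1$. Then $|b|\le1$, and the matrix $K$ of (4) has diagonal entries $1$.

Let $A_n$ be the entrywise real part of $K$, with its two off-diagonal blocks multiplied by $(-1)^n$. It is positive semidefinite, being $(K+\overline K)/2$ conjugated by a diagonal matrix of signs. Put $c=\log(1+\sqrt2)$, so that $\sinh c=1$ and $c<\pi/2$. By Schur's theorem, the matrix
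$$K'(j,k)=\sum_{n\ge0}\frac{\bigl(c\,A_n(j,k)\bigr)^{2n+1}}{(2n+1)!}$$
is positive semidefinite. Entrywise, it equals $\sinh(c\operatorname{Re}K)$ on the diagonal blocks and $\sin(c\operatorname{Re}K)$ on the off-diagonal blocks. In particular, its diagonal entries are $1$ and Lemma 2 applies to it.

By (3), under $\mu_{K'}$ the variables $\operatorname{Re}x_\gamma$ and $\operatorname{Re}y_{-\gamma'}$ are jointly Gaussian with correlation $\sin(c\operatorname{Re}b(\gamma,\gamma'))$. The functions $h_1=\operatorname{sgn}\operatorname{Re}x_0$ and $f_1=\operatorname{sgn}\operatorname{Re}y_0$ have mean zero, and Sheppard's formula gives
$$\int T_{-\gamma}h_1\cdot S_{\gamma'}f_1\,d\mu_{K'}=\frac{2c}{\pi}\operatorname{Re}b(\gamma,\gamma').$$
The same construction with $-iG$ in place of $G$ gives a second system, with functions $h_2,f_2$ representing $\frac{2c}{\pi}\operatorname{Im}b$.

On the product of the two systems, with the diagonal actions, take
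$$h=h_1+ih_2,\qquad f=\frac{\pi}{2c}(f_1+f_2),\qquad g\equiv 1.$$
The mixed terms in (1) vanish, since they are integrals of products of independent functions of mean zero. The remaining terms add up to $\operatorname{Re}b+i\operatorname{Im}b=b$. ∎
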